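# A short proof of strong selection consistency for shrinking and diffusing priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Narisetty and He (2014) that Gaussian spike and slab priors with sample size dependent variances put posterior probability tending to one on the true regression model. The proof covers known and unknown error variance. It keeps the original constants, the range $\log p=o(n)$ and the possibility of collinear covariates. A change of variables removes the spike, and one fractional moment controls the noise in all models at once. We also state a scaling convention that is left implicit in the original theorem. It holds for standardized covariates and bounded coefficients, and the theorem is false if any of its three clauses is omitted.

## 1. Introduction

In a sparse linear regression with $n$ observations and $p$ covariates, a Bayesian procedure is *strongly selection consistent* if the posterior probability of the true set of covariates tends to one. Johnson and Rossell (2012) established this property for nonlocal priors when $p<n$. Narisetty and He (2014) reached $\log p=o(n)$ with the Gaussian mixture prior of George and McCulloch (1993), by letting the spike shrink and the slab diffuse.

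Their argument compares determinants through matrix perturbation inequalities and approximates shrinkage residuals by least squares residuals. It then obtains a separate probability bound for each of four classes of models. (We follow the account in their article; the details are in a supplement, which we do not use.)

Later work has developed general frameworks. Jiang and Sun (2019) construct tests, prove posterior contraction and then compare the over-fitted models. They recover the original slab rate, but they restrict the prior to models of full rank and impose different conditions on the signal and the spike. Rossell (2018) integrates tail bounds for individual Bayes factors, and Martin, Mess and Walker (2017) apply moment generating functions to a fractional likelihood. Both of these works use point mass spikes.

We return to the original conditions and prove the theorem in three steps.

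1. The spike is absorbed exactly into the noise. Each determinant can then be bounded by adding one column at a time, and only one-sided residual bounds are needed.
2. One fractional moment replaces the tail inequalities and union bounds. Apart from this moment, the proof uses only Markov's inequality and the law of large numbers.
3. For small under-fitted models, the identifiability condition is applied to the midpoint of two residual vectors. This preserves the original constant $5$ in that condition.

Unknown variance then follows from the same estimates and $\log z\le z-1$.

Several ingredients have precedents. Measuring models by rank, and cutting off at rank of order $n/\log p$, are due to Narisetty and He (2014). Taking a fractional power of a sum term by term is a standard device; see Walker (2004) for its use in posterior consistency. The midpoint step resembles a two-point version of Maurey's averaging argument [Pisier (1981)]. Roy, Tewari and Zhu (2023) showed that the alignment of residual vectors, and not only their length, matters for best subset selection.

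Section 2 describes the model, and Section 3 illustrates the argument for orthogonal designs. Section 4 states the results. Section 5 shows why a scaling convention is needed, and Section 6 concludes. The results of Section 4 are proved in Section 7.

## 2. The model

The design $X$ is a nonrandom $n\times p$ matrix with columns $X_i$, and $p=p_n\to\infty$. The working model is
$$
\begin{gathered}
Y\mid\beta,\sigma^2\sim N(X\beta,\sigma^2I),\qquad \beta_i\mid Z_i,\sigma^2\sim N(0,\sigma^2\tau_{Z_i}^2),\\
Z_i\sim\operatorname{Bernoulli}(q),\qquad \sigma^2\sim\operatorname{IG}(\alpha_1,\alpha_2),
\end{gathered}
$$
with the pairs $(\beta_i,Z_i)$ independent given $\sigma^2$. The parameters $\tau_0<\tau_1$ and $q$ depend on $n$, while $\alpha_1,\alpha_2>0$ are fixed.

*Rates.* We write $a\preceq b$ for $a=O(b)$, and $a\asymp b$ if also $b\preceq a$. Constants $C$ depend on neither $n$ nor the model. Inequalities are asserted for large $n$.

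*Models.* A model is a set $k\subseteq\{1,\dots,p\}$, and $t$ is the true model. The submatrix $X_k$ has rank $r_k$, and $P_k$ is the projection onto its column space. With $s=q/(1-q)$, put
$$
u_k=|t\setminus k|,\qquad j_k=r_k-r_{k\cap t},\qquad \pi_k=s^{|k\setminus t|}.
$$
Thus $k$ omits $u_k$ active covariates and adds $j_k$ new dimensions.

*Eigenvalues.* For $\nu>0$, let $m=p\wedge n/\{(2+\nu)\log p\}$. Let $\lambda_M$ be the largest eigenvalue of $X'X/n$. Let $\lambda_m$ be the smallest nonzero eigenvalue occurring among the matrices $X_k'X_k/n$ with $|k|\le m$.

### 2.1. Removing the spike

Set
$$
S=I+\tau_0^2XX',\qquad \tau^2=\tau_1^2-\tau_0^2,\qquad y=S^{-1/2}Y,\qquad W=S^{-1/2}X.
$$
Let $V_k$ be the column space of $W_k$, which has dimension $r_k$. Given $Z=k$ and $\sigma^2$, the vector $Y$ is centered Gaussian with covariance $\sigma^2(S+\tau^2X_kX_k')$. Hence $y\sim N(0,\sigma^2\Sigma_k)$, where $\Sigma_k=I+\tau^2W_kW_k'$. This is exactly the marginal distribution under a point mass spike.

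Write
$$
Q_k=(\det\Sigma_k)^{-1/2},\qquad R_k=y'\Sigma_k^{-1}y,\qquad \rho_k=s^{|k|-|t|}Q_k/Q_t.
$$
Then
$$
\operatorname{PR}(k,t):=\frac{P(Z=k\mid Y,\sigma^2)}{P(Z=t\mid Y,\sigma^2)}=\rho_k\exp\Big\{\frac{R_t-R_k}{2\sigma^2}\Big\}.\tag{2.1}
$$
Both factors will be bounded through the ridge identity, obtained by completing the square:
$$
z'\Sigma_k^{-1}z=\min_v\big\{\|z-W_kv\|^2+\|v\|^2/\tau^2\big\}\in\big[\operatorname{dist}(z,V_k)^2,\ \|z\|^2\big].\tag{2.2}
$$

## 3. Orthogonal design

Suppose that $\sigma=1$ and the columns are orthogonal. Put $n_i=\|X_i\|^2>0$ and $z_i=X_i'Y/\sqrt{n_i}$. The indicators $Z_i$ are independent a posteriori, with odds
$$
s\Big(\frac{1+\tau_0^2n_i}{1+\tau_1^2n_i}\Big)^{1/2}\exp\Big\{\frac{z_i^2}{2}\Big(\frac1{1+\tau_0^2n_i}-\frac1{1+\tau_1^2n_i}\Big)\Big\}.\tag{3.1}
$$
Take $n_i=n$ and the prior rates of Section 4. A covariate with $\beta_i=0$ then has odds at most $Cp^{-2-\delta}e^{z_i^2/2}$. This bound has infinite mean. Its square root, however, has mean $O(p^{-1-\delta/2})$, which remains negligible after summing over $i$. Lemma 4.2 extends this calculation to arbitrary designs.

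## 4. Main results

### 4.1. Conditions

Let $L=\log(\sqrt n\vee p)$. The first five conditions are those of Narisetty and He (2014), with the same numbering.

**Condition 4.1.** $\log p=o(n)$.

**Condition 4.2.** $n\tau_0^2\to0$, $q\asymp1/p$, and $n\tau_1^2\asymp n\vee p^{2+3\delta}$ for some $\delta>0$.

**Condition 4.3.** The data satisfy $Y\sim N(X_t\beta_t+X_{t^c}\beta_{t^c},\sigma^2I)$, where $|t|$ and $\sigma^2$ are fixed and $\|X_{t^c}\beta_{t^c}\|=O(1)$.

**Condition 4.4.** For some $K>1+8/\delta$,
$$
\Delta_n:=\inf_{|k|<K|t|,\ k\not\supseteq t}\|(I-P_k)X_t\beta_t\|^2>5\sigma^2(1+\delta)|t|L.
$$

**Condition 4.5.** For some $0<\nu<\delta$ and $\kappa<(K-1)\delta/2$,
$$
\lambda_M=o\big((n\tau_0^2)^{-1}\wedge n\tau_1^2\big),\qquad \lambda_m\succeq\frac{n\vee p^{2+2\delta}}{n\tau_1^2}\vee p^{-\kappa}.
$$

**Scaling convention.** (a) No column of $X$ is zero. (b) $\|X_i\|^2=O(n)$ for $i\in t$. (c) $\|\beta_t\|^2=o(\tau_1^2\log p)$.

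The convention is not displayed in the original statement, but Section 5 shows that it cannot be left out. Since $\tau_1^2\succeq1$, it holds whenever the columns are standardized and $\beta_t$ is bounded. All results of this section assume Conditions 4.1–4.5 and the convention.

### 4.2. Results for fixed $\sigma^2$

**Theorem 4.1** [Narisetty and He (2014)]. $P(Z=t\mid Y,\sigma^2)\to1$ in probability.

Dividing $Y$ and $\beta$ by $\sigma$, and $\alpha_2$ by $\sigma^2$, we take the true variance to be one. Put $\xi=n\tau_0^2\lambda_M\to0$, so that $I\le S\le(1+\xi)I$. Then
$$
y=\mu+\varepsilon,\qquad \mu=W_t\beta_t,\qquad \varepsilon\sim N(b,S^{-1}),\qquad \|b\|=O(1).
$$

The first lemma says that a model pays a factor $g$ for each new dimension and gains at most a factor $h$ for each omission, where
$$
g=\Big(\frac{n\tau^2\lambda_m}{1+\xi}\Big)^{1/2},\qquad h=\frac1s\Big(1+\tau^2\sum_{i\in t}\|X_i\|^2\Big)^{1/2}.
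$$

**Lemma 4.1 (Determinants).** If $r_k\le m$, then $\rho_k\le\pi_kh^{u_k}g^{-j_k}$. If $r_k>m$, then $\rho_k\le\pi_kh^{|t|}g^{-\lfloor m\rfloor}$. Moreover, $j_k\ge1$ whenever $k\supsetneq t$.

Let $U\supseteq V_t$ be a nonrandom subspace of bounded dimension. Let $a_k$ be the squared length of the projection of $\varepsilon$ onto $V_k+U$.

**Lemma 4.2 (Noise).** For all constants $c\ge1$, $\gamma>c-1$ and $\zeta>0$,
$$
\sum_k\pi_k\,p^{-\gamma j_k}e^{ca_k/2}=O_P(1),\qquad \max_k\{a_k-(2+\zeta)j_k\log p\}=O_P(1).
$$

With $K_0=K\wedge2$, we split the models $k\ne t$ into
$$
M_1=\{r_k>m\},\qquad M_2=\{r_k\le m,\ j_k\ge K_0u_k\},\qquad M_3=\{r_k\le m,\ j_k<K_0u_k\}.
$$
In $M_2$ the new dimensions pay for the omissions, so over-fitted models and large under-fitted models are treated together. The strength of the signal matters only in $M_3$.

**Lemma 4.3 (Residuals).** Let $B=\|\beta_t\|^2/\tau^2=o(\log p)$.

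(i) $R_t=n\{1+o_P(1)\}$, and $R_t-R_k\le a_k+B$ for every $k$.

(ii) There are a choice of $U$ and constants $1\le c<2+\delta$ and $A>4+3\delta$ such that, uniformly over $k\in M_3$,
$$
R_t-R_k\le ca_k-A|t|L+o_P(L).
$$

### 4.3. Results with prior on $\sigma^2$

**Theorem 4.2** [Narisetty and He (2014)]. Let $w=\delta/\{8(1+\delta)^2\}$, and restrict the prior to models with $r_k\le|t|+wn/\log p$. Then $P(Z=t\mid Y)\to1$ in probability.

The conclusion then also holds for any smaller family containing $t$. In particular, it holds if the restriction is placed on $|k|$.

## 5. Discussion of the conditions

Some scaling is used tacitly by Narisetty and He (2014). The upper bound on the determinant of the active covariates in the proof of their Lemma 11.1(iii) uses clause (b). Their discussion of over-fitted models takes the change in residual sum of squares to be bounded in probability, which requires a bound on $\beta_t$. Jiang and Sun (2019) explicitly assume standardized columns and a bound similar to (c).

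**Proposition 5.1.** Theorem 4.1 becomes false if any one clause of the scaling convention is omitted.

*Proof.* Take $p=n$, $t=\{1\}$, $\sigma=1$, $\beta_{t^c}=0$ and
$$
\delta=\kappa=1,\quad K=10,\quad \nu=1/2,\quad q=1/n,\quad \tau_0^2=n^{-10},\quad \tau_1^2=n^4.
$$
Conditions 4.1–4.5 hold provided that $\Delta_n>10\log n$, $\lambda_M\preceq n^4$ and $\lambda_m\succeq1$. Each example below meets these requirements and violates only the clause indicated.

(a) Let $\|X_1\|^2=n$ and $\beta_1=1$, and let all other columns be zero. The indicators $Z_2,\dots,Z_n$ keep their prior distribution. Hence $P(Z=t\mid Y,\sigma^2)\le(1-1/n)^{n-1}\to e^{-1}$.

(b) Take orthogonal columns with $n_1=n^5$ and $n_i=n$ for $i>1$, and let $\|X_1\beta_1\|^2=10.5\log n$. By (3.1), the odds of $Z_1=1$ are at most $Cn^{-11/2}e^{z_1^2/2}=n^{-1/4+o_P(1)}$.

(c) Let all columns have squared length $n$, with $X_1'X_2=n/2$ and all other pairs orthogonal. Then $\Delta_n=3n\beta_1^2/4$. By the rank one inversion formula, $R_t-R_{\{1,2\}}$ is a positive multiple of $(W_2'\Sigma_t^{-1}y)^2$. The Gaussian variable $W_2'\Sigma_t^{-1}y$ has mean
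$$
\beta_1W_2'W_1/(1+\tau^2\|W_1\|^2),\qquad\text{where } W_2'W_1=\{1/2+o(1)\}n\ne0.
$$
Its variance, the multiple and $\rho_{\{1,2\}}$ do not depend on $\beta_1$. For each large $n$ we can therefore choose $\beta_1\ge1$ so large that $\operatorname{PR}(\{1,2\},t)\ge n$ with probability at least $1-1/n$. ∎

## 6. Conclusion

Once the spike is absorbed into the noise, strong selection consistency reduces to comparing the dimensions a model adds with the active covariates it omits. Collinearity needs no separate treatment, because the prior weights of redundant covariates have a bounded sum. We have addressed the two consistency theorems, and have not tried to reproduce the class-by-class probability rates of the original paper.

## 7. Proofs

We first record three consequences of the conditions. We have $\tau^2/\tau_1^2\to1$ and $h\preceq p(n\tau_1^2)^{1/2}$. Conditions 4.2 and 4.5 give $\lambda_m\succeq p^{-(\delta\wedge\kappa)}$. Therefore
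$$
g\succeq p^{1+\delta},\qquad 1\le h\preceq e^{(2+3\delta/2)L},\qquad h\preceq g\,p^{1+(\delta\wedge\kappa)/2}.\tag{7.1}
$$
Since $s\asymp1/p$, every $l\subseteq t^c$ satisfies
$$
\sum_{k\supseteq l}\pi_k\le2^{|t|}(1+s)^ps^{|l|}\le Cs^{|l|}.\tag{7.2}
$$
Finally, $S^{-1/2}$ reduces squared lengths by a factor of at most $1+\xi$. Applying Condition 4.4 to a basis chosen from the columns of $k$ gives
$$
\operatorname{dist}(\mu,V_k)^2\ge\Delta:=\frac{\Delta_n}{1+\xi}\qquad\text{if }k\not\supseteq t\text{ and }r_k<K|t|.\tag{7.3}
$$

**Proof of Lemma 4.1.** Adding a column $i$ to a model $l$ divides $Q_l$ by
$$
(1+\tau^2W_i'\Sigma_l^{-1}W_i)^{1/2}.
$$
By (2.2), this factor is at least one, and it is at most $sh$ if $i\in t$.

The factor is at least $g$ if the new column raises the rank to a value not exceeding $m$. Indeed, $X_i$ and a basis chosen from $X_l$ then form at most $m$ independent columns. Hence $\|(I-P_l)X_i\|^2\ge n\lambda_m$, and so $\operatorname{dist}(W_i,V_l)^2\ge n\lambda_m/(1+\xi)$.

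If $r_k\le m$, passing from $t$ down to $k\cap t$ and then up to $k$ gives $Q_k/Q_t\le(sh)^{u_k}g^{-j_k}$. If $r_k>m$, passing through the empty model gives $Q_k/Q_t\le(sh)^{|t|}g^{-\lfloor m\rfloor}$. Both bounds on $\rho_k$ follow, because $s^{|k|-|t|}=\pi_ks^{-u_k}$ and $s\le1$.

For the last assertion, suppose that $W_i\in V_t$ for some $i\notin t$. Since $W_i\neq0$, it can replace one column of $W_t$ without changing the span. This contradicts (7.3). ∎

**Proof of Lemma 4.2.** For each $k$, choose $l\subseteq k\setminus t$ with $|l|=j_k$ and $V_k=V_{k\cap t}+V_l$. Then $a_k=a_l$. By (7.2), the sum in the lemma is at most $CT$, where
$$
T=\sum_{l\subseteq t^c}(sp^{-\gamma})^{|l|}e^{ca_l/2}.
$$
Fix $\omega$ with $1/(1+\gamma)<\omega<1/c$. The covariance of $\varepsilon$ is at most $I$, so a Gaussian integral gives
$$
Ee^{\omega ca_l/2}\le(1-\omega c)^{-(|l|+\dim U)/2}\exp\Big\{\frac{\omega c\|b\|^2}{2(1-\omega c)}\Big\}\le C^{|l|+1}.
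$$
Since $\omega<1$, the function $x\mapsto x^\omega$ is subadditive. Hence
$$
ET^\omega\le C\sum_{l\subseteq t^c}\{C(sp^{-\gamma})^\omega\}^{|l|}\le C\{1+o(1/p)\}^p=O(1).
$$
Thus $T=O_P(1)$, which proves the first assertion.

For the second, take $c=1$ and $\gamma=\zeta/3$. Each term of $T$ is at most $T$, so $e^{a_k/2}\le Tp^{(1+\zeta/2)j_k}$ for every $k$. ∎

**Proof of Lemma 4.3.** (i) By (2.2), with $v=\beta_t$ for the upper bound,
$$
\|\varepsilon\|^2-a_t\le R_t\le\|\varepsilon\|^2+B.
$$
Here $a_t=O_P(1)$, $B=o(n)$ and $\|\varepsilon\|^2/n\to1$ in probability. This proves the claim about $R_t$.

Let $\hat y$ be the projection of $y$ onto $V_k$, and put $d=\mu-\hat y$. By (2.2), $R_k\ge\|\varepsilon+d\|^2$, so
$$
R_t-R_k\le B-2\langle d,\varepsilon\rangle-\|d\|^2.\tag{7.4}
$$
For all $z\in V_k+U$ and $c>0$, the Cauchy–Schwarz inequality gives
$$
-2\langle z,\varepsilon\rangle\le ca_k+\|z\|^2/c.\tag{7.5}
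$$
Taking $z=d$ and $c=1$ completes (i).

(ii) Every $k\in M_3$ has $u_k\ge1$ and $r_k\le|t|-u_k+j_k<K_0|t|$.

*Case $\delta>2$.* Take $U=V_t$, $z=d$ and $c=3$. Then (7.3)–(7.5) give $R_t-R_k\le B+3a_k-\frac23\Delta$. This suffices, because $\frac23\cdot5(1+\delta)>4+3\delta$.

*Case $\delta\le2$.* Now $K>5$. For $i\in t$, let $d_i$ be a shortest vector in the set
$$
\bigcup_{l\in M_3,\ i\notin l}(\mu-V_l).
$$
This is a finite union of affine subspaces, and it is nonempty because $t\setminus\{i\}\in M_3$. The vectors $d_i$ are nonrandom. Let $U=V_t+\operatorname{span}\{d_i:i\in t\}$.

Given $k\in M_3$, choose $i\in t\setminus k$, and let $l$ be a model that yields $d_i$. Then $\|d\|\ge\|d_i\|$. The midpoint $(d+d_i)/2$ lies in $\mu-V_{k\cup l}$. The model $k\cup l$ omits $i$ and has rank below $4|t|$, so (7.3) gives $\|d+d_i\|^2\ge4\Delta$. Consequently,
$$
\|d\|^2-\tfrac12\big\|d-\tfrac25d_i\big\|^2=\tfrac15\|d+d_i\|^2+\tfrac3{10}\|d\|^2-\tfrac7{25}\|d_i\|^2\ge\tfrac45\Delta+\tfrac1{50}\|d_i\|^2.
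$$
Apply (7.5) to $d-\frac25d_i\in V_k+U$ with $c=2$, and to $\frac25d_i\in V_t+U$ with $c=8$. Adding the results,
$$
-2\langle d,\varepsilon\rangle\le2a_k+\tfrac12\big\|d-\tfrac25d_i\big\|^2+8a_t+\tfrac1{50}\|d_i\|^2.
$$
Substituting the last two displays in (7.4) yields
$$
R_t-R_k\le B+2a_k+8a_t-\tfrac45\Delta.
$$
Since $\frac45\cdot5(1+\delta)>4+3\delta$, assertion (ii) holds with $c=2$. ∎

**Proof of Theorem 4.1.** Fix $U$, $c$ and $A$ as in Lemma 4.3(ii). It is enough to show that the sum of the ratios (2.1) over each of $M_1$, $M_2$ and $M_3$ is $o_P(1)$.

*The class $M_1$.* This class is empty unless $m=n/\{(2+\nu)\log p\}$. We have $m\to\infty$, $L=o(n)$ and $R_k\ge0$. Lemmas 4.1 and 4.3(i), together with (7.1) and (7.2), give
$$
\sum_{k\in M_1}\operatorname{PR}(k,t)\le Ch^{|t|}g^{-\lfloor m\rfloor}e^{R_t/2}\le\exp\Big\{n\Big(\frac12-\frac{1+\delta}{2+\nu}+o_P(1)\Big)\Big\}.
$$
This is $o_P(1)$ because $\nu<\delta$.

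*The class $M_2$.* Put $\eta=(\delta\wedge1)/4$. Then $h\preceq(gp^{-\eta})^{K_0}$, by the last bound in (7.1):

- If $K\ge2$, then $(gp^{-\eta})^2\succeq gp^{1+\delta/2}$.
- If $K<2$, then $(gp^{-\eta})^K\succeq gp^{(K-1)\delta-1/2}\ge gp^{1+\kappa/2}$, since $(K-1)\delta-\kappa/2>\frac34(K-1)\delta>6$.

On $M_2$ we have $K_0u_k\le j_k$ and $u_k\le|t|$. As $gp^{-\eta}\ge1$, Lemma 4.1 gives $\rho_k\le C\pi_kp^{-\eta j_k}$ and $j_k\ge1$ on this class. For any constant $\theta\in[1,1+\eta)$, choose $\gamma\in(\theta-1,\eta)$. By Lemma 4.2,
$$
\sum_{k\in M_2}\rho_ke^{\theta(a_k+B)/2}\le p^{\gamma-\eta}e^{\theta B/2}O_P(1)=o_P(1).\tag{7.6}
$$
Take $\theta=1$ and apply Lemma 4.3(i).

*The class $M_3$.* This class is empty if $|t|=0$. Otherwise choose $\gamma\in(c-1,1+\delta)$, so that $g\ge p^\gamma$. Lemmas 4.1 and 4.2 and (7.1) give
$$
\sum_{k\in M_3}\rho_ke^{\{ca_k-A|t|L+o_P(L)\}/2}\le e^{(4+3\delta-A)|t|L/2+o_P(L)}O_P(1)=o_P(1).\tag{7.7}
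$$
Lemma 4.3(ii) completes the proof. ∎

**Proof of Theorem 4.2.** Since $w<1/(2+\nu)$, no permitted model belongs to $M_1$ for large $n$. Put $N=R_t+2\alpha_2=n\{1+o_P(1)\}$. Integrate out $\sigma^2$ and use $\log z\le z-1$. Whenever $R_t-R_k\le x_k<N$, we obtain
$$
\frac{P(Z=k\mid Y)}{P(Z=t\mid Y)}=\rho_k\Big(\frac{R_t+2\alpha_2}{R_k+2\alpha_2}\Big)^{n/2+\alpha_1}\le\rho_k\exp\Big\{\frac{n+2\alpha_1}{N-x_k}\cdot\frac{x_k}2\Big\}.\tag{7.8}
$$

For permitted models in $M_2$, take $x_k=a_k+B\ge0$. By Lemma 4.2, $x_k\le\{(2+\zeta)w+o_P(1)\}n$ uniformly over these models, for any fixed $\zeta>0$. Also
$$
\frac1{1-2w}=1+\frac{\delta}{4(1+\delta)^2-\delta}<1+\frac{\delta}{4(1+\delta)}<1+\eta.
$$
Choose $\zeta$ small. There is then a constant $\theta\in[1,1+\eta)$ such that, with probability tending to one, all these models satisfy $x_k<N$ and $(n+2\alpha_1)/(N-x_k)\le\theta$. Their total contribution is $o_P(1)$ by (7.6).

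For $k\in M_3$, let $x_k$ be the upper bound in Lemma 4.3(ii). Here $j_k<2|t|$, so Lemma 4.2 gives $\max_{k\in M_3}|x_k|=O_P(L)=o_P(n)$. The exponent in (7.8) is therefore $x_k/2+o_P(L)$ uniformly. The contribution of $M_3$ is $o_P(1)$ by (7.7). ∎
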